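\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage{hyperref}
\usepackage{chngcntr}

\title{On the unobstructedness problem for special Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\counterwithout{paragraph}{subsubsection}
\counterwithin{paragraph}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\chk}{{\scriptscriptstyle\vee}}
\newcommand{\ReO}{\operatorname{Re}\Omega}
\newcommand{\ImO}{\operatorname{Im}\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\id}{id}
\newcommand{\remark}{\medskip\noindent\textbf{Remark: }}
\newcommand{\proof}{\noindent\textbf{Proof. \;}}
\newcommand{\qed}{\hfill\ensuremath{\Box}\medskip}

\newtheorem{theorem}{Theorem}[section]
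\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi:M\ra B$ be a special Lagrangian torus fibration of a compact Calabi-Yau manifold. Tu's construction of a rigid analytic mirror over the smooth locus assumes that the smooth fibers are unobstructed. We prove this assumption, in every dimension, when $H^{2,0}(M)=0$, the base is a manifold, $\pi$ is subanalytic with discriminant of codimension at least two, and the singular fibers are Lipschitz neighborhood retracts. A second version allows ribbons of codimension one in the discriminant. No symmetry of $M$ and no local model for the singular fibers is used. The main step shows that the codimension two part of the discriminant has zero capacity for a Dirichlet form built from the McLean metric.
\end{abstract}

\setcounter{secnumdepth}{4}
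\section{Introduction}

\paragraph{Backgrounds.} Let $\pi:M\ra B$ be a Lagrangian torus fibration with discriminant $\Delta$ and smooth locus $B_0=B\setminus\Delta$. Following ideas of Kontsevich-Soibelman~\cite{KS} and Fukaya~\cite{Fukaya}, Tu~\cite{Tu} glued the Maurer-Cartan spaces of the smooth fibers into a rigid analytic space $M_0^\chk$ over the Novikov field $\Lambda$. Yuan~\cite{Yuan} later gave a detailed construction, including the cocycle condition in the analytic category, and allowed disks of positive Maslov index. To obtain a dual torus fibration both authors assume that the fibers are \emph{unobstructed}, meaning that the Maurer-Cartan map vanishes identically. Special Lagrangian fibers satisfy the other hypothesis of~\cite[Theorem 1.1]{Tu}, the vanishing of the Maslov class. Tu points out that their unobstructedness is expected but unknown.

There are several results in this direction. Solomon~\cite{Solomon} proved unobstructedness for a Maslov zero torus on which an anti-symplectic involution acts by inversion. Yuan~\cite{Yuan2} showed that unobstructedness propagates in connected families. Shelukhin, Tonkonog and Vianna~\cite{STV} showed that the energy of the first obstruction is a concave function on $B_0$, and proposed to deduce unobstructedness from this. An early version of their paper did so for a class of fibrations. Groman's closed-string reconstruction~\cite{Groman} takes an analogue of unobstructedness as a hypothesis. These results do not use the special Lagrangian equation beyond the vanishing of the Maslov class.

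\paragraph{The current work.} We use that equation to control the base near the singular fibers. Throughout, $(M,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n\geq2$ with a nowhere vanishing holomorphic $n$-form $\Omega$. The metric need not be Ricci-flat.

A \emph{special Lagrangian torus fibration} is a continuous surjection $\pi:M\ra B$ onto a compact metrizable space, with connected fibers $L_b$, together with a closed nowhere dense set $\Delta\subset B$. We require that $B_0$ is a smooth $n$-manifold, that $\pi$ is a smooth submersion over $B_0$, and that $\omega$ and $\ImO$ vanish on $L_b$ for $b\in B_0$. These fibers are tori, and $B_0$ carries the affine structure given by action coordinates.

\begin{definition}
\label{def:tame}
The fibration is \emph{tame} if
\begin{itemize}
\item[(a)] $B$ lies in a Euclidean space, and $B$, $\Delta$ and the graph of $\pi$ are subanalytic;
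\item[(b)] the singular fibers are special Lagrangian, in the sense that $\omega$ and $\ImO$ vanish on every $C^1$ submanifold contained in one of them;
\item[(c)] each singular fiber is a Lipschitz retract of some neighborhood of it in $M$.
\end{itemize}
In this case $\Delta_1$ denotes the closed set of points at which $\Delta$ has dimension $n-1$.
\end{definition}

\begin{definition}
\label{def:ribbon}
A closed set $R\subset\Delta$ is a \emph{ribbon} if there are a neighborhood $V$ of $R$ and a compact set $K\subset B_0$ such that a dense set of points of $V\cap B_0$ lie on affine segments in $B_0$ with both ends in $K$. The empty set is a ribbon.
\end{definition}

We prove the following theorem, which is restated with more detail in Corollary~\ref{coro:main}.

\begin{theorem}
\label{intro:main}
Let $\pi:M\ra B$ be a tame special Lagrangian torus fibration. Assume one of the following.
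\begin{itemize}
\item[(i)] $H^{2,0}(M)=0$, the form $\omega$ is real analytic (for example Ricci-flat), $B$ is a closed topological manifold, and $\Delta$ has codimension at least two.
\item[(ii)] $\Delta_1$ is a ribbon, and for $b\in B_0$ no nonzero class in $H^2(L_b,\R)$ is invariant under monodromy.
\end{itemize}
Then all fibers over $B_0$ are unobstructed. Hence the rigid analytic mirror $M_0^\chk\ra B_0$ exists without any Floer-theoretic assumption.
\end{theorem}

The proof starts from the concave function of~\cite{STV}. It is positive, and it is superharmonic for the linearized Monge-Amp\`ere operator of the McLean metric. So it is constant if $\Delta$ has zero capacity. We obtain zero capacity in codimension two (Theorem~\ref{thm:capacity}) from two estimates. First, the McLean metric grows at most like the logarithm of the curvature of the fiber. Second, the flux of $\ImO$ is controlled by the mean square distance to a singular fiber. Once the function is constant, the first obstruction is an invariant class, and in case (i) Hodge theory excludes such classes.

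\remark Definition~\ref{def:tame} prescribes no singularity type, multiplicity or local monodromy, and the Lipschitz constants in (c) need not be uniform. Cones over smooth links, and their products with Euclidean spaces, are Lipschitz neighborhood retracts. A cusp is not. For smooth $\pi$ the discriminant has codimension at least two by a result of Gross, see~\cite[Section 3]{Joyce}. Joyce~\cite{Joyce} argues that in general it is thickened to strips of codimension one. Definition~\ref{def:ribbon} is modeled on a strip inside an affine hyperplane, which parallel segments can pass over.

\remark We do not settle Tu's expectation in full. Theorem~\ref{intro:main} leaves open fibrations that are not tame, codimension one discriminants that are not ribbons, and invariant classes outside case (i). Corollary~\ref{coro:main} gives a criterion that does not require tameness, and says what an obstruction would have to look like for an arbitrary tame fibration. We do not address the existence of special Lagrangian fibrations.

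\section{Algebraic framework}
\label{sec:algebra}

This section reduces unobstructedness to a question about concave functions. Its two lemmas are versions of results in~\cite{STV} and~\cite{Yuan2}. We give the proofs because we also need the leading coefficient of the obstruction.

\paragraph{Affine coordinates.} For $b\in B_0$ and $\xi\in T_bB_0$, let $\nu_\xi$ be the lift of $\xi$ normal to $L_b$, and put $\theta_\xi=\iota_{\nu_\xi}\omega|_{L_b}$. This form is closed, and $\xi\mapsto[\theta_\xi]$ identifies $T_bB_0$ with $H^1(L_b,\R)$. A \emph{frame} is a locally constant basis $e_1,\dots,e_n$ of $H^1(L_b,\Z)$. It determines affine coordinates $x_j$, up to constants, by
\[ [\theta_\xi]=\sum_j dx_j(\xi)\,e_j. \]
We write $x=\sum x_je_j$. The measure $dx=|dx_1\wedge\cdots\wedge dx_n|$ is the push-forward of $\omega^n/n!$. When $b$ moves, the area $\omega(\beta)$ of a class $\beta\in\pi_2(M,L_b)$ has differential $\langle\partial\beta,dx\rangle$.

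\paragraph{Fukaya algebras.} Orient $L=L_b$ by $\ReO$, and give it the spin structure of its translation invariant framing. Its Maslov class is zero. Consider a system of $k$-linear operations $t_{k,\beta}$ on $H^*(L)$, indexed by $k\geq0$ and $\beta\in\pi_2(M,L)$. Call it \emph{admissible} if the following hold.
\begin{itemize}
\item We have $t_{0,0}=0$. Each nonzero class $\beta$ that occurs has positive area, and only finitely many classes occur below any given area.
\item For $e\in H^1(L)$ and $(k,\beta)\neq(0,0)$ we have the divisor axiom
\begin{equation}
\label{eq:divisor}
\sum_{i=0}^k t_{k+1,\beta}(a_1,\dots,a_i,e,a_{i+1},\dots,a_k)=\langle\partial\beta,e\rangle\, t_{k,\beta}(a_1,\dots,a_k).
\end{equation}
\end{itemize}
A \emph{choice} consists of an $\omega$-tamed almost complex structure, perturbation data, and a harmonic contraction of the de Rham complex of $L$. We take three facts from Floer theory. They rest on~\cite{FOOO} and~\cite{Fukaya}, underlie~\cite[Section 4]{Tu}, and are developed with labels $\beta$ in~\cite{Yuan} and~\cite{Yuan2}.
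\begin{itemize}
\item[(F1)] A choice gives an admissible $A_\infty$ structure $m_{k,\beta}$ on $H^*(L)$, with $m_{k,\beta}$ of degree $2-k$ and $m_{1,0}=0$.
\item[(F2)] The structures given by two choices are related by an admissible $A_\infty$ homomorphism $F$, with $F_{k,\beta}$ of degree $1-k$ and $F_{1,0}=\id$.
\item[(F3)] (Fukaya's trick.) Given a choice for $L_b$, each fiber over a neighborhood of $b$ has a choice whose operations $m_{k,\beta}$ are the same under parallel transport.
\end{itemize}

\paragraph{The obstruction series.} Collecting terms with equal area and equal boundary, write
\[ W(z)=\sum_\beta m_{0,\beta}\,T^{\omega(\beta)}z^{\partial\beta}=\sum_{E>0,\ \gamma\in H_1(L,\Z)}w_{E,\gamma}\,T^Ez^\gamma,\qquad w_{E,\gamma}\in H^2(L). \]
By~\eqref{eq:divisor}, the Maurer-Cartan map sends $t\in H^1(L)$ to
\[ \sum_{k,\beta}T^{\omega(\beta)}m_{k,\beta}(t,\dots,t)=W(e^t), \]
where $e^t$ denotes the substitution $z^\gamma=e^{\langle\gamma,t\rangle}$. We call $L$ \emph{unobstructed} if $W=0$. This is the assumption made in~\cite{Tu}, and it is the vanishing of the obstruction ideal in~\cite{Yuan}.

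Let $v(b)\in(0,\infty]$ be the least $E$ for which some $w_{E,\gamma}$ is nonzero. When $v(b)$ is finite, the \emph{leading term} is the Laurent polynomial $\sum_\gamma w_{v(b),\gamma}z^\gamma$.

\begin{lemma}
\label{lem:invariance}
The number $v(b)$ and the leading term do not depend on the choice.
\end{lemma}

\proof Let $W$ and $W'$ come from two choices, and let $F$ be as in (F2). Put $t=\sum t_je_j$ with formal variables $t_j$, and $z=e^t$. By~\eqref{eq:divisor},
\[ \sum_{k,\beta}T^{\omega(\beta)}F_{k,\beta}(t,\dots,t)=t+f,\qquad f=\sum_{\beta\neq0}T^{\omega(\beta)}z^{\partial\beta}F_{0,\beta}. \]
The series $f$ takes values in $H^1(L)$ and has positive order in $T$. Evaluate the homomorphism equations on $(t,\dots,t)$, sum them, and use~\eqref{eq:divisor} again. The result is
\[ W'(e^{t+f})=W(z)+\sum_{\beta\neq0}T^{\omega(\beta)}z^{\partial\beta}F_{1,\beta}(W(z)). \]
The exponentials $e^{\langle\gamma,t\rangle}$ are linearly independent. So the term of lowest order in $T$ on the left is that of $W'(z)$, and on the right it is that of $W(z)$. In particular $W=0$ if and only if $W'=0$.\qed

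\paragraph{Concavity.} A function on an affine manifold is \emph{concave} if it is concave in each convex affine chart. A finite concave function is locally Lipschitz.

\begin{lemma}
\label{lem:concave}
On a component $B'$ of $B_0$, either $v\equiv\infty$, or $v$ is finite, positive and concave. If $v$ is a finite constant on $B'$, then for $b\in B'$ the space $H^2(L_b,\R)$ contains a nonzero class invariant under monodromy.
\end{lemma}

\proof Fix $b\in B'$ and normalize $x(b)=0$. By (F3), for $b'$ near $b$ an obstruction series of $L_{b'}$ is
\begin{equation}
\label{eq:trick}
\sum_{E,\gamma}w_{E,\gamma}\,T^{E+\langle\gamma,x(b')\rangle}z^\gamma .
\end{equation}
By Lemma~\ref{lem:invariance}, $v$ is near $b$ the minimum of the affine functions $E+\langle\gamma,x\rangle$ with $w_{E,\gamma}\neq0$. This proves the first statement.

Suppose that $v$ equals a finite constant $E$. If $w_{E,\gamma}\neq0$, then $\langle\gamma,x\rangle\geq0$ near $b$, so $\gamma=0$. Thus the leading term is the single nonzero class $w_{E,0}$. By~\eqref{eq:trick} and Lemma~\ref{lem:invariance} this class is locally constant in $b$, hence invariant. If complex coefficients are used, take its real or imaginary part.\qed

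\section{Geometry of the base}
\label{sec:base}

In this section $\pi$ is any special Lagrangian torus fibration. We prove a Liouville theorem for concave functions under a capacity condition on $\Delta$.

\paragraph{The McLean metric.} The following structure is due to McLean~\cite{McLean} and Hitchin~\cite{Hitchin}. There is a positive smooth function $\psi$ on $M$ such that $\ReO$ restricts to $\psi\vol_L$ on each smooth fiber $L$. The fibers are calibrated, hence minimal, for the K\"ahler metric multiplied by $\psi^{2/n}$. A normal vector is the complex structure applied to a tangent vector, and $\Omega$ is complex linear, so
\begin{equation}
\label{eq:mclean}
\iota_{\nu_\xi}\ReO|_L=0,\qquad \iota_{\nu_\xi}\ImO|_L=-\psi*\theta_\xi .
\end{equation}
The second form is closed because $\ImO$ vanishes on all smooth fibers. Therefore $\theta_\xi$ minimizes $\int_L\psi|\alpha|^2$ among closed forms $\alpha$ in its class. The McLean metric is
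\[ g(\xi,\xi')=\int_L\theta_\xi\wedge\psi*\theta_{\xi'}=\int_L\langle\nu_\xi,\nu_{\xi'}\rangle\ReO . \]

Given a frame, let $\Gamma_j$ be an integral $(n-1)$-cycle with $\int_{\Gamma_j}\eta=-\int_Le_j\wedge\eta$ for all closed $\eta$. Let $y_j$ be the integral of $\ImO$ over the chain swept out by $\Gamma_j$ as $b$ moves from a base point. By~\eqref{eq:mclean},
\[ dy_j=\sum_kg_{jk}\,dx_k . \]
So $y=(y_1,\dots,y_n)$ is a second system of local coordinates. Its Lebesgue measure $d\mu=\det(g_{jk})\,dx$ is globally defined. Norms of covectors on $B_0$ are taken with respect to $g$.

\begin{lemma}
\label{lem:super}
Let $u$ be concave on an open subset of $B_0$, and let $\phi\geq0$ be Lipschitz with compact support there. Then $\int\langle du,d\phi\rangle\,d\mu\geq0$.
\end{lemma}

\proof By a partition of unity we may work in one chart, and by mollifying we may assume that $u$ is smooth. The cofactor matrix $U$ of $(g_{jk})$ is positive definite. It satisfies $\sum_j\partial_jU^{jk}=0$, because $(g_{jk})$ is the Jacobian matrix of $y$. Hence
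\[ \int\langle du,d\phi\rangle\,d\mu=\int\sum U^{jk}\,\partial_ku\,\partial_j\phi\,dx=-\int\phi\sum U^{jk}\,\partial_j\partial_ku\,dx\geq0 . \]
\qed

\paragraph{A Liouville theorem.}

\begin{definition}
\label{def:negligible}
A closed set $S\subset\Delta$ is \emph{negligible} if there are locally Lipschitz functions $\chi_k:B_0\ra[0,1]$, each vanishing near $S$, such that $\chi_k\ra1$ almost everywhere and $\int|d\chi_k|^2d\mu\ra0$.
\end{definition}

\begin{theorem}
\label{thm:liouville}
Let $\Delta=S\cup R$, with $S$ negligible and $R$ closed. Let $u$ be a nonconstant positive concave function on a component $B'$ of $B_0$. Then some sequence along which $u$ tends to $\inf u$ converges to a point of $R$. Moreover $R$ is not a ribbon.
\end{theorem}

\proof Suppose there is no such sequence. Then for some $c>\inf u$ the closure in $B$ of $\{u<c\}$ misses $R$. Hence $\phi=\chi_k^2\max(1/u-1/c,0)$ has compact support in $B'$. Lemma~\ref{lem:super} gives
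\[ \int_{u<c}\chi_k^2\,|d\log u|^2d\mu\leq2\int_{u<c}\chi_k\,|d\log u|\,|d\chi_k|\,d\mu . \]
By the Cauchy-Schwarz inequality the left side is at most $4\int|d\chi_k|^2d\mu$. By Fatou's lemma, $du=0$ almost everywhere on the nonempty open set $\{u<c\}$. So a level set of $u$ below $c$ is both open and closed in $B'$, and $u$ is constant. This proves the first statement.

Now suppose that $R$ is a ribbon. By continuity we may take the points of our sequence on segments as in Definition~\ref{def:ribbon}. A concave function on a segment is smallest at an end. Thus $\inf u$ is attained on the compact set $K\cap B'$. A concave function is constant near any interior minimum, so $u$ is constant on $B'$. This is a contradiction.\qed

\remark Negligibility is preserved by a bi-Lipschitz homeomorphism between two special Lagrangian torus fibrations which maps fibers onto fibers and is a diffeomorphism between the smooth parts. Indeed $|\nu_\xi|$ is the least length of a lift of $\xi$, so $g$ changes by a bounded factor. So does $\det(g_{jk})$, by the minimizing property of $\theta_\xi$. Finally $d\mu=\det(g_{jk})^{1/2}\vol_g$.

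\paragraph{Mean distance to a fiber.} Our cut-off functions will be built from
\[ \rho_a(b)=\Big(\int_{L_b}\dist(p,L_a)^2\,\ReO\Big)^{1/2},\qquad a\in\Delta,\ b\in B_0 . \]

\begin{lemma}
\label{lem:lipschitz}
The function $\rho_a$ is $1$-Lipschitz for $g$.
\end{lemma}

\proof Along a path $b(s)$ in $B_0$, the normal lifts of the velocity integrate to diffeomorphisms $f_s:L_{b(0)}\ra L_{b(s)}$. They preserve $\ReO$ by~\eqref{eq:mclean}. So $\rho_a(b(s))$ is the norm of $\dist(f_s(\cdot),L_a)$ in the fixed space $L^2(L_{b(0)},\ReO)$. In this space $|\partial_sf_s|$ has norm $|\dot b(s)|_g$. Now apply Minkowski's inequality.\qed

\section{Tame fibrations}
\label{sec:tame}

From now on $\pi$ is tame unless stated otherwise. We show that the codimension two part of $\Delta$ is negligible. Fix a real analytic embedding $M\subset\R^N$. The Euclidean and K\"ahler metrics on $M$ are comparable. The letter $C$ denotes constants independent of the smooth fiber under consideration.

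\paragraph{Facts from tame geometry.} Subanalytic means globally subanalytic. \emph{Definable} means definable in the o-minimal structure $\R_{\mathrm{an},\exp}$, which contains the subanalytic sets. We use the following facts.
\begin{itemize}
\item[(O1)] Compact subanalytic sets can be triangulated compatibly with finitely many subanalytic subsets. A continuous subanalytic map is subanalytically trivial over the pieces of a finite subanalytic partition of its target. The number of connected components is bounded in a definable family. Definable maps do not raise dimension. A continuous subanalytic function on a subanalytic open set $O\subsetneq M$ is bounded by $C\dist(\cdot,M\setminus O)^{-l}$ for some $l>0$. See~\cite{DM}.
\item[(O2)] Consider a uniformly bounded definable family of sets of dimension at most $k$. There is $C$ such that, for $\epsilon\leq1$, each member is covered by $C\epsilon^{-k}$ balls of radius $\epsilon$, and has $k$-dimensional measure at most $C\epsilon^k$ in any such ball. See~\cite[Chapter 5]{YC}.
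\item[(O3)] The integral of a real analytic form over a subanalytic family of chains in $M$ is a definable function of the parameter. See~\cite{CLR} and~\cite{CM}.
\item[(O4)] Compact subanalytic chains are integral currents~\cite{Hardt}. Stokes' formula holds for smooth forms on continuous definable simplices~\cite[Section 6]{Huber}.
\end{itemize}

\paragraph{Chambers.} By (O1) we identify $B$ with a finite polyhedron, so that $\Delta$ is a subcomplex and $\pi$ is subanalytically trivial over each open simplex. We call the open $n$-simplices \emph{chambers}. They lie in $B_0$, and their union has full measure.

Fix a frame on each chamber $\sigma$. In one fiber over $\sigma$ choose subanalytic cycles $\Gamma_j$, and continuous subanalytic maps $h_j$ to the circle $\R/\Z$ that represent the classes $e_j$. Transport them to the other fibers by the trivialization. Then $y_j(b)$ is the integral of $\ImO$ over the chain swept out by $\Gamma_j$ along the straight segment in $\sigma$ from the base point to $b$. By (O2) and (O3), the map $y:\sigma\ra\R^n$ is bounded and definable. Its fibers are discrete, so by (O1) their cardinalities are bounded. Therefore
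\begin{equation}
\label{eq:area}
\mu(X)\leq C\,\mathrm{Leb}(y(X))\qquad\text{for every Borel set }X\subset\sigma .
\end{equation}
If $\omega$ is real analytic, then $x$ is definable on $\sigma$ for the same reason.

\paragraph{Curvature of the fibers.} Let $A$ be the second fundamental form of $L_b$ in $\R^N$. The next lemma says that it can be large only near a set of codimension two.

\begin{lemma}
\label{lem:curvature}
There is a subanalytic family of sets $P_b\subset L_b$, $b\in B_0$, of dimension at most $n-2$, such that
\[ |A|(q)\cdot\min(1,\dist(q,P_b))\leq C\qquad\text{for all }q\in L_b . \]
\end{lemma}

\proof Let $G(q)$ be the matrix of orthogonal projection onto $T_qL_b$. Enumerate the pairs $(\lambda,c)$, where $\lambda$ is the map to $\R^2$ that selects two entries of a matrix, and $c\in\Q^2$. Let $P_b^k$ be the set of $q\in L_b$ such that, for one of the first $k$ pairs, $\lambda\circ G$ is a submersion at $q$ with value $c$. For fixed $k$ this is a subanalytic family of sets of dimension at most $n-2$. We show by a blow-up argument that some $k$ works.

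Suppose not. For each $k$ choose $b_k$ such that $|A|\,d_k$ has maximum at least $k$ on $L_{b_k}$, where $d_k=\min(1,\dist(\cdot,P^k_{b_k}))$. Let the maximum be attained at $q_k$, and put $s_k=|A|(q_k)\geq k$. Then $|A|\leq2s_k$ within distance $d_k(q_k)/2$ of $q_k$. Translate $q_k$ to the origin and dilate by $s_k$. The dilated fiber has $|A|(0)=1$, and $|A|\leq2$ in the ball of radius $k/2$.

Its sheet through the origin therefore contains a graph over a ball of fixed small radius, with a uniform $C^2$ bound. We may take these graphs inside the unit ball. Extend the metric for which the fibers are minimal to a neighborhood of $M$ in $\R^N$, so that $M$ is totally geodesic. The graphs solve the minimal surface system for the dilated metrics. Along a subsequence, these metrics converge smoothly to a constant inner product. By Schauder estimates a further subsequence of the graphs converges smoothly to a submanifold $Y$. It is minimal for that inner product and has $A(0)\neq0$.

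Regard $A(0)$ as a symmetric form with values in $\R^N/T_0Y$. It has trace zero for the limit inner product, so one of its components has rank at least two. The kernel of $dG$ at the origin is $\{\xi:A(\xi,\cdot)=0\}$. Hence $dG$ has rank at least two there, and some $\lambda\circ G$ is a submersion near $0\in Y$. It takes a rational value $c$ at a nearby point.

By the implicit function theorem, for large $k$ the same value is taken at a point of the $k$-th graph where $\lambda\circ G$ is a submersion. For large $k$ the pair $(\lambda,c)$ is among the first $k$ pairs. So $s_kd_k(q_k)\leq1$, which contradicts $s_kd_k(q_k)\geq k$.\qed

\paragraph{Growth of the McLean metric.} Put $\kappa(b)=2+\max_{L_b}|A|$. This is a continuous subanalytic function on $B_0$.

\begin{lemma}
\label{lem:log}
In the frame of each chamber, $g_{jj}\leq C\log\kappa$ for all $j$.
\end{lemma}

\proof Fix $b$ in the chamber, and define a $1$-Lipschitz function by
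\[ r(q)=\max\big(\min(1,\dist(q,P_b)),\,1/\kappa(b)\big). \]
By Lemma~\ref{lem:curvature} we have $|A|\leq C/r$. By (O2), for $\epsilon\leq1$ the set $\{r<\epsilon\}\subset L_b$ is covered by $C\epsilon^{2-n}$ balls of radius $2\epsilon$. Each of them meets $L_b$ in volume at most $C\epsilon^n$. So this set has volume at most $C\epsilon^2$, and
\begin{equation}
\label{eq:r}
\int_{L_b}r^{-2}\leq C+C\int_{1/\kappa(b)}^1\frac{d\epsilon}{\epsilon}\leq C\log\kappa(b).
\end{equation}
It suffices to find a Lipschitz map $H:L_b\ra\R/\Z$ homotopic to $h_j$ with $|dH|\leq C/r$. Indeed the minimizing property of $\theta_\xi$ then gives $g_{jj}\leq\int\psi|dH|^2$, and~\eqref{eq:r} applies.

Since $|A|\leq C/r$, there is $c>0$, independent of $b$ and $q$, with the following property. The component $D_q$ through $q$ of the part of $L_b$ within distance $cr(q)$ of $q$ is a disk, and is a graph of small slope over its tangent plane. Lift $h_j$ to a real function $\tilde h$ on $D_q$.

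We claim that the oscillation of $\tilde h$ is bounded independently of $b$ and $q$. Cover the circle by two proper open arcs. By (O1), their preimages under $h_j$ in the intersection of $L_b$ with any ball have a bounded number of components. On each component inside $D_q$ the oscillation of $\tilde h$ is at most one. These components cover the connected set $D_q$, which proves the claim.

Fix a Lipschitz function $\varphi\geq0$ equal to one on $[0,1/4]$ and to zero on $[1/2,\infty)$. Define $H(q)$, modulo $\Z$, as the mean of $\tilde h(p)$ over $p\in D_q$ with weight $\varphi(|p-q|/cr(q))$. This does not depend on the lift. For $q'$ near $q$ in $L_b$, the integrals defining $H(q')$ can also be taken over $D_q$. The total weight is comparable to $r(q)^n$, and the weight has derivative at most $C/r(q)$ in $q$. With the oscillation bound this gives $|dH|\leq C/r$. Finally $H-h_j$ lifts to a continuous real function, so $H$ is homotopic to $h_j$.\qed

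\begin{lemma}
\label{lem:integrable}
There is $\delta>0$ with $\int_{B_0}\kappa^\delta d\mu<\infty$.
\end{lemma}

\proof We may assume that $\Sigma=\pi^{-1}(\Delta)$ is nonempty. The singular fibers are isotropic, so they have dimension at most $n$, and $\dim\Sigma\leq2n-1$. By (O2) the $\epsilon$-neighborhood of $\Sigma$ in $M$ has volume at most $C\epsilon$. By (O1) we have $\kappa\circ\pi\leq C\dist(\cdot,\Sigma)^{-l}$. Since $dx$ is the push-forward of $\omega^n/n!$, the integral $\int\kappa^{2\delta}dx$ is finite when $2\delta l<1$. Lemma~\ref{lem:log} gives $\det(g_{jk})\leq\prod_jg_{jj}\leq C\kappa^\delta$, and the lemma follows.\qed

\paragraph{Flux near a singular fiber.} This is the only place where the Lipschitz retractions enter. We write $|b-a|$ for Euclidean distance in the polyhedron $B$.

\begin{lemma}
\label{lem:flux}
Let $a\in\Delta$. On each chamber $\sigma$ whose closure contains $a$, the functions $x$ and $y$ have limits $x(a)$ and $y(a)$ at $a$. Moreover there is an integer $k(a)\geq1$ such that, on each such chamber,
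\[ |y(b)-y(a)|\leq k(a)\sqrt{\log\kappa(b)}\;\rho_a(b)\qquad\text{whenever }|b-a|<1/k(a). \]
\end{lemma}

\proof Constants in this proof may depend on $a$. Let $\Pi$ be a Lipschitz retraction of a small neighborhood $O$ of $L_a$ onto $L_a$. Comparing with a nearest point of $L_a$ shows that $\dist(\Pi(p),p)\leq C\dist(p,L_a)$. Let $\Phi:[0,1]\times O\ra M$ be the geodesic homotopy from $\Pi$ to the inclusion. For an integral $(n-1)$-cycle $\Gamma$ in $O$, let $I(\Gamma)$ be the integral of $\ImO$ over $\Phi_*([0,1]\times\Gamma)$. Then
\begin{equation}
\label{eq:I}
|I(\Gamma)|\leq C\int_\Gamma\dist(p,L_a),
\end{equation}
where the integral is taken against the mass measure of $\Gamma$.

Let $Q$ be a compactly supported integral $n$-current in $O$. The rectifiable current $\Pi_*Q$ is carried by $L_a$. Its tangent planes are almost everywhere tangent to the strata of $L_a$, so $\ImO$ integrates to zero over it. The homotopy formula now gives
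\[ I(\partial Q)=\int_Q\ImO . \]
Take a ball $V$ around $a$ with $\pi^{-1}(V)\subset O$. For $b\in V\cap\sigma$ the formula shows that $I(\Gamma_j)$ depends only on the homology class of $\Gamma_j$ in $L_b$. It also shows that $y_j-I(\Gamma_j)$ is constant on the convex set $V\cap\sigma$.

The subanalytic cycles $\Gamma_j$ have bounded mass by (O2). So $I(\Gamma_j)\ra0$ as $b\ra a$, by~\eqref{eq:I}. Thus $y_j(a)$ exists, and $y_j(b)-y_j(a)=I(\Gamma_j)$. The same argument, with $\omega$ and $1$-cycles, shows that $x(a)$ exists.

For $\xi=\partial/\partial x_j$ the form $\theta_\xi$ is the differential of a map $L_b\ra\R/\Z$. Its level sets represent $\pm\Gamma_j$. Average~\eqref{eq:I} over them. The coarea formula and the Cauchy-Schwarz inequality give
\[ |y_j(b)-y_j(a)|\leq C\int_{L_b}|\theta_\xi|\dist(p,L_a)\leq C\sqrt{g_{jj}(b)}\;\rho_a(b). \]
Lemma~\ref{lem:log} finishes the proof.\qed

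In particular $x$ and $y$ extend continuously to the closure of each chamber. The extension of a definable function is again definable.

\paragraph{Capacity of the discriminant.}

\begin{theorem}
\label{thm:capacity}
Every subcomplex $S\subset\Delta$ of dimension at most $n-2$ is negligible.
\end{theorem}

\proof For an open simplex $\tau\subset S$ and an integer $k\geq1$, let $S_{\tau,k}$ be the set of $a\in\tau$ such that $k(a)\leq k$ and the ball of radius $1/k$ around $a$ lies in the open star of $\tau$. These countably many sets cover $S$. Fix a nonempty one, allow constants to depend on it, and put
\[ \rho=\inf_{a\in S_{\tau,k}}\rho_a . \]
By Lemma~\ref{lem:lipschitz} we have $|d\rho|\leq1$. The integral $\int_{L_b}\ReO$ takes finitely many values on $B_0$, all positive. Hence $\rho(b)\ra0$ when $b$ tends to a point of $S_{\tau,k}$. We claim that for small $t$,
\begin{equation}
\label{eq:tube}
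\mu\{\rho<t\}\leq Ct^2\log(1/t).
\end{equation}

By Lemma~\ref{lem:integrable}, the set $\{\kappa>t^{-2/\delta}\}$ has measure at most $Ct^2$. So consider a point $b$ of a chamber $\sigma$ with $\kappa(b)\leq t^{-2/\delta}$, and with $\rho_a(b)<t$ for some $a\in S_{\tau,k}$. Some point of $L_b$ is within distance $Ct$ of $L_a$. Since $\pi$ is uniformly continuous, $|b-a|<1/k$ once $t$ is small. In particular $\tau$ is a face of $\sigma$. By Lemma~\ref{lem:flux}, the point $y(b)$ is within distance
\[ s=Ct\sqrt{\log(1/t)} \]
of $y(\tau)$. The set $y(\tau)\subset\R^n$ is bounded and definable, of dimension at most $n-2$. By (O2) its $s$-neighborhood has Lebesgue measure at most $Cs^2$. Now~\eqref{eq:tube} follows from~\eqref{eq:area} by summing over the chambers.

For large $l$, define a function $f$ on $[0,\infty)$ as follows. It is $0$ for $t\leq\exp(-e^{2l})$, it is $1$ for $t\geq\exp(-e^l)$, and in between it is $2-l^{-1}\log\log(1/t)$. Then $\chi=f(\rho)$ vanishes near $S_{\tau,k}$. Sum over the shells $e^{-j-1}\leq\rho<e^{-j}$ and use~\eqref{eq:tube}. This gives
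\[ \int|d\chi|^2d\mu\leq C\sum_{e^l-1\leq j\leq e^{2l}}\frac{e^{2j}}{l^2j^2}\cdot je^{-2j}\leq\frac Cl . \]
Also $\mu\{\chi<1\}\ra0$ as $l\ra\infty$, again by~\eqref{eq:tube}.

Given $\epsilon>0$, enumerate the nonempty sets $S_{\tau,k}$. For the $i$-th one choose such a function $\chi^i$ with
\[ \int|d\chi^i|^2d\mu+\mu\{\chi^i<1\}<2^{-i}\epsilon . \]
Since $S$ is compact, the minimum $\chi$ of finitely many of the $\chi^i$ vanishes near $S$. It satisfies $\int|d\chi|^2d\mu+\mu\{\chi<1\}<\epsilon$. Letting $\epsilon$ run through a summable sequence gives the functions of Definition~\ref{def:negligible}.\qed

\section{Reconstruction}
\label{sec:re}

It remains to exclude invariant classes in case (i) of Theorem~\ref{intro:main}, and to assemble the results. In the next two lemmas we assume the hypotheses of that case. Then $B_0$ is connected. It is oriented, because $M$ and the smooth fibers are. Since $\Delta$ has codimension at least two, $B$ is oriented as well.

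\paragraph{Cohomology of the base.}

\begin{lemma}
\label{lem:base}
We have $H^2(B,\R)=0$.
\end{lemma}

\proof Let $\mathcal F^p$ be the Leray filtration of $H^*(M,\R)$ for $\pi$. It is multiplicative, and $\mathcal F^{n+1}=0$. The class $[\omega]$ vanishes on every fiber, so it lies in $\mathcal F^1$. For $\alpha\in H^2(B,\R)$ we have $\pi^*\alpha\in\mathcal F^2$. Hence
\[ \pi^*\alpha\cup[\omega]^{n-1}=0,\qquad(\pi^*\alpha)^2\cup[\omega]^{n-2}=0 . \]
Since $H^{2,0}(M)=0$, the class $\pi^*\alpha$ is real, primitive and of type $(1,1)$. The Hodge-Riemann relations give $\pi^*\alpha=0$.

If $\alpha\neq0$, then by Poincar\'e duality some product $\alpha\cup\alpha'$ is the orientation class of $B$. Its pull-back is Poincar\'e dual to a smooth fiber. This is nonzero because $\int_{L_b}\ReO>0$, a contradiction.\qed

\paragraph{Invariant classes.}

\begin{lemma}
\label{lem:noinvariant}
No nonzero class in $H^2(L_b,\R)$ is invariant under monodromy.
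\end{lemma}

\proof Since $H^2(L_b,\R)=\bigwedge^2T_bB_0$, such a class is a parallel bivector $w\neq0$. In a frame it has a constant skew-symmetric matrix $(w^{ij})$. For forms with values in the flat bundle $T^*B_0$, write $w(\alpha,\alpha')=\sum w^{ij}\alpha_i\wedge\alpha'_j$. This pairing is symmetric on $1$-forms. The $T^*B_0$-valued form $dy$ is globally defined. So is the closed $(n-2)$-form $\eta=\iota_w(dx_1\wedge\cdots\wedge dx_n)$, computed in oriented frames. Up to a nonzero universal constant,
\begin{equation}
\label{eq:positive}
w(dy,dy)\wedge\eta=\sum w^{ij}w^{kl}g_{ik}g_{jl}\;dx_1\wedge\cdots\wedge dx_n .
\end{equation}
The right side is positive. We get a contradiction by showing that the left side has integral zero.

The class of $\ImO$ vanishes on each fiber, hence on a neighborhood of it. After subdividing $B$, we may assume that for each vertex $a$ we have $\ImO=d\lambda_a$ near the preimage of the closed star of $a$. The periods $\int_{\Gamma_j}\lambda_a$ define a section $Y_a$ of $T^*B_0$ over the smooth part of that star, with $dY_a=dy$. Let $\phi_a$ be the barycentric coordinates, and put
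\[ Y=\sum_a\phi_aY_a,\qquad\vartheta=\sum_aY_a\,d\phi_a . \]
On a chamber the differences $Y_a-Y_{a'}$ are constant, and $\sum d\phi_a=0$. So $\vartheta$ has constant coefficients in barycentric coordinates. From $dy=dY-\vartheta$ we get
\[ w(dy,dy)=w(\vartheta,\vartheta)+d\big(w(Y,dY)-2w(Y,\vartheta)\big). \]

The form $w(\vartheta,\vartheta)$ is constant on each $n$-simplex. Its values on two adjacent $n$-simplices agree on the common $(n-1)$-face, because the interior of that face lies in $B_0$. Since $B$ is a manifold, any two $n$-simplices containing a given face are joined by a chain of adjacent ones containing that face. So $w(\vartheta,\vartheta)$ is a closed piecewise polynomial form on $B$. By Lemma~\ref{lem:base} and the simplicial de Rham theorem~\cite[Section 7]{Sullivan}, it equals $d\zeta$ for a piecewise polynomial $1$-form $\zeta$.

Put $\alpha=\zeta+w(Y,dY)-2w(Y,\vartheta)$. On the closure of a chamber $\sigma$, the form $\alpha\wedge\eta$ is the pull-back of a polynomial form under the map $(\phi,x,y)$. This map is continuous by Lemma~\ref{lem:flux}. It is definable because $\omega$ is real analytic. By (O4),
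\[ \int_\sigma w(dy,dy)\wedge\eta=\int_{\partial\sigma}\alpha\wedge\eta . \]
Sum over $\sigma$. Each open $(n-1)$-face lies in $B_0$, and occurs twice with the same integrand and opposite orientations. So the sum is zero, which contradicts~\eqref{eq:positive}.\qed

\paragraph{The mirror space.} We now collect the results. Let $U_\Lambda$ be the group of elements of $\Lambda$ of valuation zero.

\begin{corollary}
\label{coro:main}
Let $\pi:M\ra B$ be a special Lagrangian torus fibration.
\begin{itemize}
\item[(a)] Suppose that $\pi$ is tame, and that some fiber over a component $B'$ of $B_0$ is obstructed. Then either $v$ is constant on $B'$ and the leading term is a nonzero invariant class in $H^2(L_b)$, or $v$ approaches its infimum over $B'$ along a sequence converging to $\Delta_1$.
\item[(b)] Suppose, without assuming tameness, that $\Delta$ is the union of a negligible set and a ribbon. Suppose also that for $b\in B_0$ no nonzero class in $H^2(L_b,\R)$ is invariant. Then all fibers over $B_0$ are unobstructed.
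\item[(c)] The hypotheses of (b) hold in both cases of Theorem~\ref{intro:main}.
\item[(d)] Under the hypotheses of (b), the family Floer charts glue to a rigid analytic space $M_0^\chk$ over $\Lambda$, unique up to isomorphism. It has an affinoid torus fibration $\val:M_0^\chk\ra B_0$ which induces the given affine structure, and whose set of points over $b$ is $H^1(L_b,U_\Lambda)$.
\end{itemize}
\end{corollary}

\proof If $\pi$ is tame, then $\Delta=S\cup\Delta_1$, where $S$ is the $(n-2)$-skeleton of $\Delta$. The set $S$ is negligible by Theorem~\ref{thm:capacity}. Part (a) now follows from Lemma~\ref{lem:concave} and its proof, together with Theorem~\ref{thm:liouville}. The same decomposition gives (c), where in case (i) we also use Lemma~\ref{lem:noinvariant}.

For (b), suppose that $v$ is finite at some point. By Lemma~\ref{lem:concave} it is positive and concave on the component of that point. By Theorem~\ref{thm:liouville} it is constant there. Lemma~\ref{lem:concave} then gives a nonzero invariant class, contrary to assumption. So $W=0$ for every smooth fiber.

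The smooth fibers therefore have zero Maslov class and are unobstructed. These are the hypotheses of~\cite[Theorem 1.1]{Tu}, and on each component of $B_0$ they imply those of~\cite[Theorem 1.1]{Yuan}. The conclusion of these theorems is (d).\qed

\end{document}
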